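\documentclass[3p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mmodel}{{\bm M}}
\newcommand{\sub}[1]{\langle#1\rangle}
\newcommand{\MISL}{\mathsf{MISL}}
\newcommand{\IMR}{\mathsf{IMR}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\head}[1]{\vspace{2mm}\noindent{\bf #1}\;}
\newcommand{\case}[1]{\par\vspace{1.5mm}\noindent(#1).}

\begin{document}

\begin{frontmatter}

\title{A trichotomy for modal logic with iterative substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modal iterative substitution logic $\MISL$ has operators that redefine a propositional letter once or finitely many times. Tu, Ghosh, Liu and Li proved that its satisfiability problem is $\Sigma^1_1$-complete over the class of all frames. We classify the problem over \emph{every} class of frames, according to how many different sets an iterated substitution can produce. If these numbers are bounded, $\MISL$ collapses to basic modal logic. If they are finite but unbounded, satisfiability is $\Sigma^0_1$-hard, and recursively enumerable relative to modal satisfiability with the master modality. If one of them is infinite, satisfiability is $\Sigma^1_1$-hard. Over a recursively axiomatized elementary class, the logic either collapses or is $\Sigma^1_1$-complete. Over all frames, we show that one letter and one occurrence of an iterative operator already give $\Sigma^1_1$-completeness, and that so does every single modal substitution that is not eventually periodic. Finally, we show that $\MISL$ has no truth-preserving translation into the logic of iterated modal relativization.
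\end{abstract}

\begin{keyword}
Iterative substitutions \sep modal logic \sep classes of frames \sep satisfiability problem \sep high undecidability
\end{keyword}

\end{frontmatter}

\section{Iteration as a source of undecidability}\label{sec:intro}

Many processes consist in applying one rule over and over to a set of states. The logic $\MISL$ describes them with formulas $\sub{(p:=\psi)^*}\varphi$, which say that $\varphi$ holds after $p$ has been redefined as $\psi$ some finite number of times. Tu, Ghosh, Liu and Li \cite{TGLL} studied this language, which goes back to a proposal of van Benthem. Their main theorem is that satisfiability over all frames is $\Sigma^1_1$-complete. They also proved undecidability over finite trees. Applications, however, usually come with a particular class of frames, and then these results leave the situation open.

\head{Scenario 1: friendship and knowledge} Opinions spread along a symmetric relation of friendship, and knowledge is modelled by one equivalence relation for each agent. One may hope that such restrictions tame iteration. We will see that they do so for a single agent, but that satisfiability is $\Sigma^1_1$-complete for two agents and for symmetric frames.

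\head{Scenario 2: the direction of an order} On the frame $(\omega+1,>)$, repeating $p:=\Box p$ from the empty set produces the infinitely many sets $\emptyset,\{0\},\{0,1\},\dots$ On $(\omega,<)$, every iteration produces only finitely many sets, although their number can be made as large as we like. Satisfiability turns out to be $\Sigma^1_1$-hard on the first frame and $\Sigma^0_1$-complete on the second.

\vspace{2mm}

Our main theorem says that such a count of sets explains the behaviour of $\MISL$ over any class of frames whatsoever. In particular, iteration is never a decidable proper extension: over each class, either it adds nothing to modal logic or it makes satisfiability undecidable. The main step of the proof turns an arbitrary iteration with infinitely many stages, which need not be monotone, into a definable copy of the natural numbers on the same frame.

\head{Related work} Three lines of research are close to ours.

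\vspace{1.5mm}
\noindent{\em Modal logics with iteration}\; Miller and Moss \cite{MM} proved $\Sigma^1_1$-completeness for three fragments of the logic $\IMR$ of iterated modal relativization, and $\Sigma^0_1$-completeness over finite models and finite trees. The $\Sigma^1_1$ lower bound of \cite{TGLL} comes from an embedding of $\IMR$. Satisfiability is also undecidable for inflationary fixed points \cite{DGK} and for the modal substitution calculus (see \cite{AJK}). On the positive side, Li and Wang proved decidability for single-agent $\mathsf{S5}$ with iterated announcements, as reported in \cite{Yamada}. These results concern particular classes of frames.

\vspace{1.5mm}
\noindent{\em Unbounded inductions}\; The closest conceptual precedent is in finite model theory. McColm \cite{McColm} and Lindell and Weinstein \cite{LW} connect unbounded first-order inductions on a class of finite structures with arithmetic and undecidability; see also \cite{BK}. In that setting one can compare stages, using relations of higher arity and quantifiers over the whole structure. In $\MISL$, a loop updates a single set, and a state sees only what lies ahead of it. Our frames may also be infinite.

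\vspace{1.5mm}
\noindent{\em Periodic substitutions}\; Ruitenburg \cite{Ruitenburg} showed that every intuitionistic substitution for one letter is eventually periodic. The modal version of this property is our dividing line for decidability.

\vspace{2mm}

The article is organized as follows.
\begin{itemize}
\item Section~\ref{sec:orbits} defines orbits and states the trichotomy.
\item Section~\ref{sec:ruler} interprets arithmetic on what we call a ruler, and Section~\ref{sec:key} obtains a ruler from any infinite orbit.
\item Section~\ref{sec:classes} proves the trichotomy and its sharper form for elementary classes, and returns to the scenarios.
\item Section~\ref{sec:few} strengthens the theorem of \cite{TGLL} in its original setting, by restricting the formulas instead of the frames.
\item Section~\ref{sec:imr} addresses the problem, posed in \cite{TGLL}, of translating $\MISL$ into $\IMR$. Section~\ref{sec:conclusion} lists what remains open.
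\end{itemize}

\section{Orbits of substitutions: the trichotomy}\label{sec:orbits}

We allow any fixed finite number of modalities $\Diamond_i$. The language of \cite{TGLL} has one.

\begin{definition}[Language and semantics]
The formulas of $\MISL$ are given by
\[
\varphi::=p\mid\neg\varphi\mid\varphi\land\varphi\mid\Diamond_i\varphi\mid\sub{p:=\varphi}\varphi\mid\sub{(p:=\varphi)^*}\varphi .
\]
A formula without substitution operators is \emph{modal}. Formulas are evaluated in Kripke models $\mmodel=(W,(R_i)_i,V)$, with the usual modal clauses. When the letter $p$ is understood, $\theta(Y)$ denotes the truth set of $\theta$ after $V(p)$ has been changed to $Y$. The \emph{stages} of the substitution $p:=\psi$ in $\mmodel$ are
\[
X_0=V(p),\qquad X_{n+1}=\psi(X_n),
\]
and its \emph{orbit} is $\{X_n:n\in\NN\}$. The truth set of $\sub{p:=\psi}\varphi$ is $\varphi(X_1)$, and that of $\sub{(p:=\psi)^*}\varphi$ is $\bigcup_n\varphi(X_n)$.
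\end{definition}

\head{Conventions} Consecutive operators are joined by semicolons, and $(p:=\psi)^n$ means $n$ repetitions. We put $R=\bigcup_iR_i$ and $\Diamond\varphi=\bigvee_i\Diamond_i\varphi$. A state $w$ \emph{reaches} $v$ if there is an $R$-path of length at least $0$ from $w$ to $v$, and it reaches a set if it reaches some member. Reachability is expressed by $\Diamond^*\varphi:=\sub{q:=\varphi;(q:=\Diamond q)^*}q$, with dual $\Box^*$. We write $R^{\le d}$ and $\Diamond^{\le d}$ for reachability in at most $d$ steps, and $W_w$ for the set of states that $w$ reaches. For a class $\cC$ of frames, a \emph{rooted model over $\cC$} is the submodel on some $W_w$ of a model whose frame is in $\cC$.

\vspace{2mm}

We use three elementary facts.
\begin{itemize}
\item[(F1)] Truth of a formula at $w$ depends only on the submodel on $W_w$ and on the letters in the formula. Hence the stages in that submodel are the sets $X_n\cap W_w$.
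\item[(F2)] Each stage determines the next. So the stages in an infinite orbit are pairwise distinct, and if the orbit has at most $N$ elements, then $X_{n+N!}=X_n$ for all $n\ge N$.
\item[(F3)] For modal $\varphi$ and $\psi$, the formula $\sub{p:=\psi}\varphi$ is equivalent to the replacement $\varphi[\psi/p]$. Thus formulas without iterative operators can be effectively turned into modal ones.
\end{itemize}

\begin{definition}[Type of a class]
A class $\cC$ of frames has
\begin{itemize}
\item \emph{bounded type} if for each substitution there is a finite bound on the sizes of its orbits in rooted models over $\cC$;
\item \emph{infinite type} if some substitution has an infinite orbit in some rooted model over $\cC$;
\item \emph{finite type} otherwise.
\end{itemize}
\end{definition}

Let $\Sat(\cC)$ be the satisfiability problem of $\MISL$ over $\cC$. Let $\Sat^*(\cC)$ be its restriction to formulas $\alpha\land\Box^*\gamma$ with $\alpha$ and $\gamma$ modal. Hardness always refers to computable many-one reductions.

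\begin{theorem}[Trichotomy]\label{thm:main}
Let $\cC$ be any class of frames.
\begin{enumerate}
\item[(1)] If $\cC$ has bounded type, then every formula is equivalent over $\cC$ to a modal formula, and $\Sat(\cC)$ is Turing equivalent to modal satisfiability over $\cC$.
\item[(2)] If $\cC$ has finite type, then $\Sat(\cC)$ is $\Sigma^0_1$-hard and is recursively enumerable relative to $\Sat^*(\cC)$.
\item[(3)] If $\cC$ has infinite type, then $\Sat(\cC)$ is $\Sigma^1_1$-hard.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
$\Sat(\cC)$ is decidable if and only if $\cC$ has bounded type and its modal logic is decidable. If $\Sat^*(\cC)$ is decidable, then $\Sat(\cC)$ is decidable, $\Sigma^0_1$-complete or $\Sigma^1_1$-hard, according as $\cC$ has bounded, finite or infinite type.
\end{corollary}

For elementary classes the middle case disappears.

\begin{theorem}[Elementary classes]\label{thm:elementary}
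A class closed under ultraproducts does not have finite type. If $\cC$ is axiomatized by a recursively enumerable set of first-order sentences and does not have bounded type, then $\Sat(\cC)$ is $\Sigma^1_1$-complete.
\end{theorem}

The theorem of \cite{TGLL} is the case of the empty set of axioms. Proposition~\ref{prop:bounded} will show that bounded type can be read off from the ordinary modal logic of $\cC$.

\section{Arithmetic on a ruler}\label{sec:ruler}

Let $\lambda$ be a formula and $p$ a letter. In any model, put
\[
U_0=\emptyset,\qquad U_{n+1}=U_n\cup\lambda(U_n),\qquad Z_n=U_{n+1}\setminus U_n .
\]
The \emph{levels} $Z_n$ are pairwise disjoint.

\begin{definition}[Ruler]
The formula $\lambda$ is a \emph{ruler} in $\mmodel$ if every $Z_n$ is non-empty and every state of $Z_{n+1}$ reaches $Z_n$.
\end{definition}

\begin{proposition}\label{prop:hard}
Let $\lambda$ be a ruler in $\mmodel$.
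\begin{enumerate}
\item[(1)] If $\mmodel$ is a rooted model over $\cC$, then $\Sat(\cC)$ is $\Sigma^1_1$-hard.
\item[(2)] If $\mmodel$ is a disjoint union of rooted models over $\cC$, then $\Sat(\cC)$ is $\Sigma^0_1$-hard.
\end{enumerate}
\end{proposition}

To prove this, we attach an initial segment of arithmetic to \emph{every} pointed model, whether or not $\lambda$ is a ruler there. All auxiliary letters in this section are fresh. Let $\mathsf{new}:=\lambda\land\neg p$, and define
\[
\zeta:=\sub{p:=\bot}\mathsf{new},\qquad
\sigma(q):=\sub{p:=\bot;(p:=p\lor\lambda)^*}\big(\Diamond^*(\mathsf{new}\land q)\land\sub{p:=p\lor\lambda}\mathsf{new}\big).
\]
The truth set of $\zeta$ is $Z_0$. As an operation on the value of $q$,
\[
\sigma(Y)=\bigcup_n\{v\in Z_{n+1}: v\text{ reaches }Z_n\cap Y\},
\]
so $\sigma$ preserves unions. Put $Y_0=Z_0$ and $Y_{n+1}=\sigma(Y_n)$. Then $Y_n\subseteq Z_n$, and every state of $Y_{n+1}$ reaches $Y_n$. If $\lambda$ is a ruler, then $Y_n=Z_n$ for all $n$.

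For a state $w$, the set $I=\{n: w\text{ reaches }Y_n\}$ is therefore an initial segment of $\NN$. Let $\mathfrak A(\mmodel,w)$ be the structure on $I$ with the usual order, the graph of addition, and two unary predicates $P$ and $Q$. Here $P$ holds of $n$ if $w$ reaches $Y_n\cap V(P)$, and likewise for $Q$.

\begin{lemma}\label{lem:translation}
From a first-order sentence $\theta$ in this signature one can compute a formula $\theta^t$ such that, for all pointed models, $\mmodel,w\vDash\theta^t$ if and only if $\mathfrak A(\mmodel,w)\vDash\theta$.
\end{lemma}

\begin{proof}
Treat first-order variables as letters, and represent the assignment of $n\in I$ to $x$ by $V(x)=Y_n$. The translation commutes with the Boolean connectives, and
\begin{align*}
(x=y)^t&:=\Diamond^*(x\land y),\qquad (Px)^t:=\Diamond^*(x\land P),\qquad (Qx)^t:=\Diamond^*(x\land Q),\\
(x<y)^t&:=\sub{q:=\sigma(x);(q:=\sigma(q))^*}\Diamond^*(q\land y),\\
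(\exists x\,\theta)^t&:=\sub{x:=\zeta;(x:=\sigma(x))^*}(\Diamond^*x\land\theta^t).
\end{align*}
These clauses are correct because the sets $Y_n$ are pairwise disjoint. For addition, consider
\[
\sub{q:=\zeta\lor x;(q:=\sigma(q))^*}\big(\Diamond^*(q\land y)\land\Diamond^*(q\land z)\big).
\]
Since $\sigma$ preserves unions, after $n$ rounds $q$ has the value $Y_n\cup Y_{n+x}$. So the formula expresses the relation $D(x,y,z)$ that $\{y,z\}\subseteq\{n,n+x\}$ for some $n$. Now $x+y=z$ holds if and only if either $x$ is the least element and $y=z$, or $y<z$ and $D(x,y,z)$.
\end{proof}

The remaining step is the classical passage from addition and a unary predicate to multiplication; see \cite{Putnam,Halpern91}.

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Write $\mathsf{Next}(a,b)$ for ``$a<b$ are consecutive elements of $Q$''. Let $\mathsf{Sq}$ say that $0$ and $1$ exist and belong to $Q$, and that whenever $\mathsf{Next}(a,b)$, the elements $c$ with $\mathsf{Next}(b,c)$ are exactly those with $c-b=(b-a)+2$. This equation can be written using only numbers at most $c$. By induction along $Q$, an initial segment $I$ with at least two elements satisfies $\mathsf{Sq}$ if and only if $Q$ is the set of squares in $I$. In that case, the formula
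\[
\exists z\,(\mathsf{Next}(y,z)\land z=y+x+x+1)
\]
implies $y=x^2$, and is equivalent to it when $(x+1)^2\in I$. Products are recovered from $(x+y)^2=x^2+y^2+2xy$.

In $\mmodel$, the levels are disjoint and non-empty. So we can realize any subsets of $I$ as $P$ and $Q$, by letting $V(P)$ and $V(Q)$ be unions of levels. By (F1), a formula satisfied in a rooted model over $\cC$, or in a disjoint union of such models, is satisfiable over $\cC$.

\case{1} By Kleene's normal form theorem \cite{Rogers}, it is $\Sigma^1_1$-complete to decide whether a given first-order sentence $\theta$ holds in $(\NN,+,\cdot,P)$ for some $P\subseteq\NN$. Let $\theta'$ be the conjunction of $\mathsf{Sq}$, the statement that there is no greatest element, and $\theta$ with multiplication eliminated as above. Any pointed model of $(\theta')^t$ has $I=\NN$ and supplies a suitable $P$. Conversely, the root of $\mmodel$ has $I=\NN$, so a suitable $P$ makes $(\theta')^t$ true there.

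\case{2} By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich}, solvability in $\NN$ of finite systems of equations $x=1$, $x+y=z$ and $x^2=y$ is $\Sigma^0_1$-complete. Let $\theta'$ be the conjunction of $\mathsf{Sq}$ and the existential closure of the system, with squaring written as above. Any pointed model of $(\theta')^t$ yields a solution. Conversely, if there is a solution, then $\theta'$ holds on every sufficiently long initial segment, with $Q$ the set of squares. A state of $Z_n$ has $\{0,\dots,n\}\subseteq I$, so $(\theta')^t$ can be made true in $\mmodel$.
\end{proof}

\section{From infinite orbits to rulers}\label{sec:key}

This section proves the central step. It assumes nothing about the frame, not even a root.

\begin{proposition}\label{prop:key}
If some substitution has an infinite orbit in a model, then some formula is a ruler in a model on the same frame.
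\end{proposition}

Fix a model and a substitution $r:=\psi$ with infinitely many stages $X_n$. The letters $p,s,s_0,s_1,e$ are fresh, so we may choose their values freely. The \emph{trace} of a state $w$ is the binary sequence whose $n$-th bit is $1$ if and only if $w\in X_n$. Since every stage is a union of classes of states with equal trace, there are infinitely many traces.

Let $\Tr(w)$ be the set of traces of states in $W_w$, and call $\wt(w)=|\Tr(w)|\in\NN\cup\{\infty\}$ the \emph{weight} of $w$. If $w$ reaches $v$, then $\Tr(v)\subseteq\Tr(w)$.

\begin{lemma}\label{lem:weights}
For each $b\in\NN$, the set $\Theta_b$ of traces of states of weight at most $b$ is finite. If $\wt(w)=\infty$, then the sets $X_n\cap W_w$ are pairwise distinct.
\end{lemma}

\begin{proof}
If $\wt(w)\le b$, the orbit on $W_w$ has at most $N=2^b$ elements. By (F1) and (F2), the trace of $w$ is then determined by its first $N+N!$ bits. For the second claim, a repetition makes the orbit on $W_w$ finite. All traces on $W_w$ are then determined by a fixed number of bits, so $\wt(w)$ is finite.
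\end{proof}

We give two ways of building a ruler, and then show that one of them always applies.

\begin{lemma}[Ranks]\label{lem:rank}
Let $S\subseteq W$ and let $\delta:S\to\NN$ be onto. Suppose that $\delta(v)\le\delta(w)$ whenever $w\in S$ reaches $v\in S$, and that every state with $\delta=n+1$ reaches one with $\delta=n$. Then the frame carries a ruler.
\end{lemma}

\begin{proof}
Let $s_0$ and $s_1$ hold at the states of $S$ where $\delta$ is even and odd, respectively, and put
\[
\lambda:=\bigvee_{j\in\{0,1\}}\big(s_j\land\neg\Diamond^*(s_{1-j}\land\neg p)\big).
\]
Suppose that $U_n=\{w\in S:\delta(w)<n\}$. If $\delta(w)=n$, all states of the opposite parity that $w$ reaches are in $U_n$, so $w\in\lambda(U_n)$. If $\delta(w)>n$, then $w$ reaches a state with value $\delta(w)-1$. That state has the opposite parity and is outside $U_n$, so $w\notin\lambda(U_n)$. By induction, $Z_n=\delta^{-1}(n)$.
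\end{proof}

\begin{definition}[Comb]
A \emph{comb} is a finite or infinite sequence $A_0,A_1,\dots$ of non-empty sets of states with the following properties, where $A_{\ge i}$ and $A_{>i}$ denote the evident unions.
\begin{itemize}
\item[(C1)] Every state of every $A_i$ reaches every $A_j$.
\item[(C2)] For each non-final index $i$ there is $n_i$ such that the traces on $A_{\ge i}$ agree at all positions below $n_i$, and $X_{n_i}$ contains one of $A_i$ and $A_{>i}$ and is disjoint from the other. Which of the two it contains does not depend on $i$.
\item[(C3)] If there is a final set, all its states have the same trace.
\end{itemize}
\end{definition}

By (C2), the sets of a comb are pairwise disjoint.

\begin{lemma}[Combs]\label{lem:comb}
Suppose that there is a family of combs whose lengths have no finite upper bound, and that no state of one comb reaches a state of another. Then the frame carries a ruler.
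\end{lemma}

\begin{proof}
Let $s$ hold on all the combs, let $e$ hold on those with $A_i\subseteq X_{n_i}$, and keep $V(r)=X_0$. Define
\begin{align*}
\mathsf{rest}&:=s\land\neg p,\qquad\qquad
\mathsf{split}:=\Diamond^*(\mathsf{rest}\land r)\land\Diamond^*(\mathsf{rest}\land\neg r),\\
\lambda&:=\mathsf{rest}\land\big\langle\big(r:=(\mathsf{split}\land r)\lor(\neg\mathsf{split}\land\psi)\big)^*\big\rangle\big(\mathsf{split}\land(r\leftrightarrow e)\big).
\end{align*}
The inner loop runs the given substitution until it first splits the remaining states, and then freezes.

We show by induction that $Z_i$ is the union of the sets $A_i$ of those combs in which $i$ is a non-final index. Assume this below $i$, let $p$ have the value $U_i$, and fix a comb. Let $G$ be the set of states reached from it. This set is closed under $R$ and meets no other comb. On $G$, the formula $\mathsf{rest}$ defines $A_{\ge i}$ if $i$ is a non-final index, and the final set otherwise.

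Suppose that after $n$ rounds $r$ agrees with $X_n$ on $G$, and that $X_n$ does not split this remaining set. Then $\mathsf{split}$ is false throughout $G$. By (F1), after the next round $r$ agrees with $X_{n+1}$ on $G$.

If the remaining set is the final set, (C3) shows that this goes on forever, so $\lambda$ is false on $G$. Otherwise, by (C2), it goes on until round $n_i$. At that round, $\mathsf{split}$ becomes true on all of $A_{\ge i}$, by (C1). The truth of $\mathsf{split}$ on $G$ depends only on the value of $r$ on $A_{\ge i}$, so this value never changes again. Hence $\lambda$ holds on $G$ exactly at the states of $A_{\ge i}$ where $X_{n_i}$ agrees with $e$, that is, on $A_i$. This completes the induction.

The levels are non-empty because the lengths are unbounded, and every state of $Z_{i+1}$ reaches $Z_i$ by (C1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
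We distinguish cases according to the finite weights that occur.

\case{1} There are arbitrarily large finite weights. Let $S$ be the set of states of finite weight. For $w\in S$, let $\delta(w)$ be the largest $n$ for which there are states $w=v_0,v_1,\dots,v_n$, each reaching the next, with $\wt(v_0)>\dots>\wt(v_n)$. If $w$ reaches $v$, then $\delta(v)\le\delta(w)$, and the inequality is strict if $\wt(v)<\wt(w)$. If $\delta(w)=n+1$, the second state of a longest sequence has $\delta=n$.

\case{1.1} The function $\delta$ is unbounded. Then it is onto, and Lemma~\ref{lem:rank} applies.

\case{1.2} The function $\delta$ is bounded. Let $h$ be least such that the weights on $\delta^{-1}(h)$ are unbounded, and let $b$ bound the weights of the states with $\delta<h$. Choose $w_1,w_2,\dots$ in $\delta^{-1}(h)$ with $b<\wt(w_1)<\wt(w_2)<\cdots$, and put
\[
E_k=\{v\in W_{w_k}:\wt(v)=\wt(w_k)\}.
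\]
Every state of $W_{w_k}\setminus E_k$ has $\delta<h$, and so has weight at most $b$. Hence no state of $E_k$ reaches $E_l$ for $l\ne k$. Each $v\in E_k$ has $\Tr(v)=\Tr(w_k)$. So for every trace in $\Tr(w_k)\setminus\Theta_b$, the state $v$ reaches a state with that trace, and that state lies in $E_k$.

Suppose that $\Tr(w_k)\setminus\Theta_b$ has at least $2^{2m}$ elements. Starting from this set, repeat the following step $2m$ times. Find the first position at which the current traces differ, and divide them according to their bit there. Select one trace from a smaller part and continue with the other part. At the end, select one remaining trace as the final one.

In at least $m$ of the steps, the selected trace has the same bit at the dividing position. Keep these traces and the final one, and replace each by the set of states of $E_k$ having it. The result is a comb of length at least $m+1$ inside $E_k$. Since $\Theta_b$ is finite, $m$ can be taken to grow without bound as $k$ does. Lemma~\ref{lem:comb} applies.

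\case{2} The finite weights are bounded by some $b$. There are infinitely many traces and $\Theta_b$ is finite, so the set $B$ of states of infinite weight is non-empty. For $w\in B$, let $P_n(w)$ be the set of prefixes of length $n$ of traces of states in $B\cap W_w$.

We walk through $B$ in rounds $n=0,1,\dots$, starting anywhere and always moving to a state reached from the current one. In round $n$, first move to a state $v_n\in B$ for which $|P_n(v_n)|$ is least possible, and put $T_n=P_n(v_n)$. By minimality, $P_n(v)=T_n$ for all $v\in B\cap W_{v_n}$. We can therefore continue the round by visiting, for each word of $T_n$ in turn, a state of $B$ whose trace begins with that word. Let $E$ be the set of all states visited during the walk.

Since $P_n(v_{n+1})=T_n$, the words of $T_n$ are exactly the prefixes of length $n$ of the words of $T_{n+1}$. Thus $T=\bigcup_nT_n$ is a binary tree without leaves. Each word of $T$ has an extension in every later $T_n$. Hence:
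\begin{equation}\label{eq:recurrent}
\text{for every $u\in T$, every state of $E$ reaches a state of $E$ whose trace begins with $u$.}
\end{equation}

By Lemma~\ref{lem:weights}, the stages $X_0,\dots,X_{n-1}$ are pairwise distinct on $W_{v_n}$. Membership in them is determined by the first $n$ bits of a trace, and at most $|T_n|+|\Theta_b|$ such prefixes occur on $W_{v_n}$. So $2^{|T_n|+|\Theta_b|}\ge n$. It follows that $T$ has infinitely many infinite branches.

Start at the root of $T$ and repeat the following step for $i=0,1,\dots$ Proceed to the first node with two children, and let $n_i$ be its length. Move on to a child that lies on infinitely many branches, and call the other child $u_i$. Pass to an infinite subsequence in which all the words $u_i$ end in the same bit. Let $A_i$ be the set of states of $E$ whose trace begins with $u_i$. These sets satisfy (C2) by construction, and they are non-empty and satisfy (C1) by \eqref{eq:recurrent}. So they form an infinite comb, and Lemma~\ref{lem:comb} applies.
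\end{proof}

\section{Satisfiability over a class of frames}\label{sec:classes}

\subsection{Bounded type}

For a modal formula $\psi$ and a letter $p$, put $\psi^0=p$ and $\psi^{n+1}=\psi[\psi^n/p]$, so that $\psi^n$ defines the stage $X_n$. Call $p:=\psi$ \emph{eventually periodic over $\cC$} if $\psi^m\leftrightarrow\psi^n$ is valid over $\cC$ for some $m<n$.

\begin{proposition}\label{prop:bounded}
A class $\cC$ has bounded type if and only if every modal substitution is eventually periodic over $\cC$. In that case, each formula can be translated into a modal formula equivalent to it over $\cC$, computably relative to the modal logic of $\cC$.
\end{proposition}

\begin{proof}
If the orbits of a modal substitution $p:=\psi$ have at most $N$ elements, then $\psi^N\leftrightarrow\psi^{N+N!}$ is valid over $\cC$, by (F1) and (F2).

Conversely, suppose that $\psi^m\leftrightarrow\psi^n$ is valid over $\cC$, where $m<n$. For modal $\chi$, the formula $\sub{(p:=\psi)^*}\chi$ is then equivalent over $\cC$ to $\bigvee_{k<n}\chi[\psi^k/p]$. This holds under all valuations, so the replacement can be made inside other operators. If all modal substitutions are eventually periodic, we can thus eliminate all operators from the inside out, using (F3) and finding $m$ and $n$ by search. Every substitution then has the same orbits over $\cC$ as a modal one, and these are bounded in size.
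\end{proof}

\subsection{Proof of the trichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Proposition~\ref{prop:bounded}. Part (3) follows from Propositions~\ref{prop:key} and~\ref{prop:hard}(1).

Let $\cC$ have finite type. Some substitution has arbitrarily large orbits in rooted models over $\cC$, and hence an infinite orbit in a disjoint union of such models. Propositions~\ref{prop:key} and~\ref{prop:hard}(2) show that $\Sat(\cC)$ is $\Sigma^0_1$-hard.

For the upper bound, let $N\ge1$ and $N'=N+N!$. Obtain $\varphi_N$ from $\varphi$ by recursively replacing each $\sub{(p:=\psi)^*}\chi$ with $\bigvee_{n<N'}\sub{(p:=\psi_N)^n}\chi_N$. We also define a formula $\gamma_N(\varphi)$, which says that all loops close in time. For letters it is $\top$. For $\neg$, $\land$ and $\Diamond_i$ it is the conjunction of the formulas $\gamma_N$ of the immediate subformulas. Finally,
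\begin{align*}
\gamma_N(\sub{p:=\psi}\chi)&:=\gamma_N(\psi)\land\sub{p:=\psi_N}\gamma_N(\chi),\\
\gamma_N(\sub{(p:=\psi)^*}\chi)&:=\big(\sub{(p:=\psi_N)^N}p\leftrightarrow\sub{(p:=\psi_N)^{N'}}p\big)\land\bigwedge_{n<N'}\sub{(p:=\psi_N)^n}\big(\gamma_N(\psi)\land\gamma_N(\chi)\big).
\end{align*}
Neither $\varphi_N$ nor $\gamma_N(\varphi)$ contains an iterative operator. We prove two claims by induction on $\varphi$, for all valuations at once. Only the case $\varphi=\sub{(p:=\psi)^*}\chi$ needs an argument.

\case{a} \emph{If $\gamma_N(\varphi)$ holds everywhere in a model, then $\varphi$ and $\varphi_N$ have the same truth set.} Applying the induction hypothesis for $\psi$ stage by stage, we see that $\psi$ and $\psi_N$ have the same stages $X_0,\dots,X_{N'}$. The first conjunct gives $X_N=X_{N'}$, so every stage is some $X_n$ with $n<N'$. At these stages, $\chi$ and $\chi_N$ agree by the induction hypothesis.

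\case{b} \emph{In a rooted model over $\cC$, the formula $\gamma_N(\varphi)$ holds everywhere for all large $N$.} The orbit of $p:=\psi$ is finite. Apply the induction hypothesis to $\psi$ and $\chi$ with each of its elements as the value of $p$. Take $N$ beyond the finitely many resulting thresholds and beyond the size of the orbit. By (a), $\psi_N$ and $\psi$ have the same stages, and by (F2), $X_N=X_{N'}$. So all conjuncts hold.

\vspace{1.5mm}
Consequently, $\varphi$ is satisfiable over $\cC$ if and only if $\varphi_N\land\Box^*\gamma_N(\varphi)$ is satisfiable over $\cC$ for some $N$. By (F3), this condition is recursively enumerable relative to $\Sat^*(\cC)$.
\end{proof}

\subsection{Elementary classes}

We need a variant of Lemma~\ref{lem:rank} with a modal formula.

\begin{lemma}\label{lem:chain}
Let $a_0,a_1,\dots$ be a finite or infinite sequence of states such that $a_{n+1}R^{\le d}a_n$ for all $n$, but not $a_mR^{\le d}a_n$ when $m<n$. Let $V(s_j)=\{a_n:n\equiv j \bmod 2\}$ and $V(p)=\emptyset$. Then the stages of
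\[
p:=p\lor\bigvee_{j\in\{0,1\}}\big(s_j\land\neg\Diamond^{\le d}(s_{1-j}\land\neg p)\big)
\]
are the sets $\{a_m:m<n\}$.
\end{lemma}

\begin{proof}
The states $a_n$ are distinct, since $R^{\le d}$ is reflexive. From the stage $\{a_m:m<n\}$, the state $a_n$ enters, because no later member of the sequence is within $d$ steps of it. For $k>n$, the state $a_k$ is blocked by $a_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elementary}]
Let $\cC$ be closed under ultraproducts and not of bounded type. We find an infinite orbit in a rooted model over $\cC$.

\case{1} For some $d$, reachability equals $R^{\le d}$ on all frames of $\cC$. By Proposition~\ref{prop:bounded}, some modal substitution $p:=\psi$ is not eventually periodic, so its orbits are arbitrarily large. Hence every finite subset of $\{\Diamond^{\le d}\neg(\psi^m\leftrightarrow\psi^n):m<n\}$ is satisfiable over $\cC$. By \L o\'s's theorem, the whole set is, and this gives an infinite orbit.

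\case{2} There is no such $d$. Then $\cC$ has arbitrarily long shortest paths. By \L o\'s's theorem, some frame of $\cC$ has states $w_0,w_1,\dots$ such that the distance from $w_i$ to $w_j$ is exactly $j-i$ whenever $i\le j$. In particular, $w_iRw_j$ implies $j\le i+1$, although there may be many backward edges. Call $i$ \emph{popular} if $w_jRw_i$ for infinitely many $j$.

\case{2.1} There are arbitrarily long intervals without popular indices. Choose such intervals $J_1,J_2,\dots$ with $|J_k|=k$, each so far to the right of the earlier ones that no edge joins states indexed by different intervals. This is possible because forward edges are short, and because only finitely many $w_j$ have an edge into the earlier intervals. Let $s$ hold at the states indexed by these intervals, and let $p$ hold at the last state of each. Stage $n$ of $p:=p\lor(s\land\Diamond p)$ consists of the last $\min(n+1,k)$ states of each $J_k$. So the orbit on $W_{w_0}$ is infinite.

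\case{2.2} For some $d\ge1$, every interval of $d$ indices contains a popular one. Let $i_0$ be popular. Given a popular $i_n$, choose $j\ge i_n+2d$ with $w_jRw_{i_n}$, and a popular $i_{n+1}$ with $j-d<i_{n+1}\le j$. Then $w_{i_{n+1}}R^{\le d}w_{i_n}$ and $i_{n+1}-i_n>d$. So Lemma~\ref{lem:chain} applies to $a_n=w_{i_n}$, and again the orbit on $W_{w_0}$ is infinite.

\vspace{1.5mm}
This proves the first assertion. The lower bound in the second now follows from Theorem~\ref{thm:main}(3). The upper bound is obtained as in \cite{TGLL}. Unfolding the iterative operators into countable disjunctions effectively translates a formula into $L_{\omega_1\omega}$. By the L\"owenheim--Skolem theorem for that logic \cite{Keisler}, the translation is satisfiable together with the axioms if and only if it is so in a countable structure. It is a $\Sigma^1_1$ condition that there exist such a structure and a satisfaction relation, for all the subformulas involved, that obeys the truth clauses.
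\end{proof}

\subsection{Scenarios revisited}

The \emph{height} of a transitive frame is the supremum of the lengths of sequences $a_0,a_1,\dots$ with $a_{n+1}Ra_n$ but not $a_nRa_{n+1}$.

\begin{corollary}\label{cor:transitive}
A class of transitive frames with one relation has bounded type if and only if the heights of its frames have a finite bound.
\end{corollary}

\begin{proof}
If the heights are bounded, the modal logic of the class is locally tabular, by Segerberg's theorem \cite[Theorem 12.21]{CZ}. That is, it has only finitely many inequivalent formulas in any finite set of letters. So every modal substitution is eventually periodic. If the heights are unbounded, Lemma~\ref{lem:chain} with $d=1$ gives arbitrarily large orbits.
\end{proof}

We obtain the following picture.
\begin{itemize}
\item Over the frames for $\mathsf{S5}$, $\mathsf{KD45}$ and $\mathsf{K45}$, which have height at most $2$, the logic collapses and is decidable.
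\item Over the frames for $\mathsf{K4}$, $\mathsf{S4}$, $\mathsf{S4.2}$, $\mathsf{K4.3}$ and $\mathsf{S4.3}$, satisfiability is $\Sigma^1_1$-complete.
\item The same holds for reflexive frames, symmetric frames, frames whose relation is a function, and frames with two or more equivalence relations. These elementary classes have unbounded distances, so $p:=p\lor\Diamond p$ has arbitrarily large orbits.
\item Every class containing $(\omega+1,>)$, such as the class of frames for $\mathsf{GL}$, has infinite type. So satisfiability over it is $\Sigma^1_1$-hard.
\item On $(\omega,<)$, satisfiability is $\Sigma^0_1$-complete. Indeed, fix a valuation of finitely many letters. From some point on, each combination of truth values that occurs does so infinitely often, and states there with the same combination are bisimilar. Since $\MISL$ is invariant under bisimulation \cite{TGLL}, all orbits are finite. They are unbounded by Corollary~\ref{cor:transitive}. Finally, $\Sat^*$ is decidable here, because the monadic second-order theory of $(\omega,<)$ is decidable \cite{Thomas}.
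\end{itemize}

\section{Undecidability with few iterative operators}\label{sec:few}

We now work over all frames with one relation, and ask how little of the language is needed. The upper bounds follow from Theorem~\ref{thm:elementary}. For the lower bounds, we use the \emph{recurring tiling problem}, which is $\Sigma^1_1$-complete \cite{Harel}. Given a finite set $D$, relations $H_1,H_2\subseteq D^2$ and $d_0\in D$, it asks whether there is $\tau:\NN^2\to D$ such that
\[
(\tau(i,j),\tau(i+1,j))\in H_1,\qquad(\tau(i,j),\tau(i,j+1))\in H_2
\]
for all $i,j$, and $\tau(i,0)=d_0$ for infinitely many $i$.

\subsection{One operator and one letter}

\begin{theorem}\label{thm:one}
There is a fixed modal formula $\psi_0$ in the single letter $p$ such that satisfiability is $\Sigma^1_1$-complete for the formulas
\begin{equation}\label{eq:one}
\sub{p:=\beta}\,\big\langle p:=\sub{(p:=\psi_0)^*}\varphi\big\rangle\,\alpha,
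\end{equation}
where $\alpha$, $\beta$ and $\varphi$ are modal formulas in the single letter $p$.
\end{theorem}

Both numbers are optimal: without iterative operators satisfiability is decidable by (F3), and an iterative operator needs a letter.

\begin{proof}
We first use auxiliary letters, and remove them in the last step.

\case{1} \emph{Reading a set at three speeds.} Every state has exactly one of the \emph{colours} $c_1=a_1$, $c_2=\neg a_1\land a_2$ and $c_3=\neg a_1\land\neg a_2$. With $c_4=c_1$, put
\[
\triangledown\theta:=\bigvee_{j=1}^3\big(c_j\land\Diamond(c_{j+1}\land\theta)\big),\qquad
\psi_0:=\bigvee_{j=1}^3(c_j\land\triangledown^{3j}p),\qquad
\beta:=\bigvee_{j=1}^3(c_j\land\triangledown^{3-j}a_3).
\]
Let $X_n$ be the stages of $p:=\psi_0$, starting from the truth set of $\beta$. By induction on $n$, a state of colour $c_j$ is in $X_n$ if and only if it satisfies $\triangledown^{3jn+3-j}a_3$.

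We use the elements of $D$ and three more letters $P,A,B$ as \emph{labels}. In any model, a label $e$ and a state $v$ determine the set
\[
e(v)=\{k\in\NN: v\vDash\Diamond(c_1\land e\land\triangledown^{3k+2}a_3)\}.
\]
For $j\in\{1,2,3\}$ and $b\in\NN$, write $e[jn+b]$ for the formula $\Diamond(c_1\land e\land\triangledown^{3b+j-1}p)$. The symbol $n$ in this name is only a reminder of the stage. Taking $3b+j-1$ steps of $\triangledown$ leads from colour $c_1$ to colour $c_j$, and
\[
(3b+j-1)+(3jn+3-j)=3(jn+b)+2.
\]
So when $p$ has the value $X_n$, the formula $e[jn+b]$ holds at $v$ if and only if $jn+b\in e(v)$.

\case{2} \emph{The formula.} Take a further letter $g$, and let $\Phi$ be the conjunction of the following:
\begin{itemize}
\item[(T1)] exactly one of the formulas $d[n+1]$, for $d\in D$, holds;
\item[(T2)] $\neg(d[n+1]\land d'[2n+2])$ for $(d,d')\notin H_1$, and $\neg(d[n+1]\land d'[3n+3])$ for $(d,d')\notin H_2$;
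\item[(T3)] $(P[2n+2]\to P[n+1])\land\neg P[2n+3]$;
\item[(T4)] $\Diamond(g\land A[n])\land\Box(g\land A[n+1]\to A[n])$;
\item[(T5)] $\Diamond(g\land B[n])\to P[n]\land d_0[n]$.
\end{itemize}
Put
\[
\varphi:=(\neg g\land\neg\Phi)\lor(g\land B[n]\land\neg A[n]),\qquad\alpha:=\neg g\land\neg p\land\Box(g\to p).
\]
Then \eqref{eq:one} holds at $w$ if and only if $w\vDash\neg g$, the formula $\Phi$ holds at $w$ at every stage, and $B(v)\not\subseteq A(v)$ for every $g$-successor $v$ of $w$. Thus the one operator acts universally at $w$ and existentially at its $g$-successors.

\case{3} \emph{From a model to a tiling.} Let $\tau(i,j)$ be the unique $d$ with $2^i3^j\in d(w)$. By (T1) and (T2), this is a tiling. By (T3), every positive element of $P(w)$ is a power of $2$. Given $m$, (T4) supplies a $g$-successor $v$ with $\{0,\dots,m\}\subseteq A(v)$. So $B(v)$ has an element greater than $m$. By (T5), this element is some $2^i$ with $\tau(i,0)=d_0$. Hence the tiling is recurring.

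\case{4} \emph{From a tiling to a model.} Take a state $w$ with successors $v_0,v_1,\dots$, and let $g$ hold exactly at these successors. We prescribe the sets $e(v)$ for these states:
\begin{itemize}
\item $d(w)$ consists of the numbers $2^i3^jk$ with $k$ coprime to $6$ and $\tau(i,j)=d$;
\item $P(w)$ is the set of powers of $2$;
\item $A(v_m)=\{0,\dots,m\}$, and $B(v_m)=\{2^i\}$ for some $i$ with $2^i>m$ and $\tau(i,0)=d_0$;
\item all the other sets are empty.
\end{itemize}
To realize $e(v)$, attach to $v$ a new infinite path $u_0,u_1,\dots$ with $vRu_0$, coloured $c_1,c_2,c_3,c_1,\dots$ Let $u_0$ have the label $e$ and no other, and let $a_3$ hold at $u_{3k+2}$ exactly for the prescribed numbers $k$. No other states have labels. Then \eqref{eq:one} holds at $w$.

\case{5} \emph{Removing the auxiliary letters.} We use a standard device, as in \cite{Halpern95}. List all the auxiliary letters as $a_1,\dots,a_l$, and put
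\[
h_i:=\Diamond^i\top\land\Box^{i+1}\bot,\qquad o:=\Diamond\Box\bot\land\Diamond\Diamond\top .
\]
First replace every $\Diamond\theta$ in \eqref{eq:one} by $\Diamond(o\land\theta)$, and then every $a_i$ by $\Diamond h_i$. The new $\psi_0$ is still independent of the tiling problem.

Given a model of the new formula, interpret $a_i$ by $\Diamond h_i$ and then delete the edges into states that fail $o$. This gives a model of the old formula. Conversely, take the model of step (4), in which every state has a successor. Add states $z_0,\dots,z_l$ with edges from $z_{i+1}$ to $z_i$. Give each old state an edge to $z_0$, and an edge to $z_i$ if it satisfies $a_i$. Now $h_i$ holds only at $z_i$, and $o$ holds exactly at the old states. So the new formula holds at $w$.
\end{proof}

\subsection{An arbitrary substitution}

The formula $\psi_0$ was designed for its purpose. With a second occurrence of the operator and with further letters, any substitution that is not eventually periodic will do. Examples are $p:=\Diamond p$ and the backward induction step $p:=p\lor\Box\Diamond p$ of \cite{TGLL}.

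\begin{theorem}\label{thm:any}
Let $\psi$ be a modal formula, and consider the fragment of $\MISL$ whose only iterative operator is $\sub{(p:=\psi)^*}$. If $p:=\psi$ is eventually periodic over all frames, the fragment collapses to modal logic and is decidable. Otherwise its satisfiability problem is $\Sigma^1_1$-complete, already for formulas with two occurrences of the operator.
\end{theorem}

\begin{proof}
The first assertion is proved as in Proposition~\ref{prop:bounded}. For the second, take for each $m<n$ a model in which $\psi^m$ and $\psi^n$ differ. In their disjoint union ${\bm N}$, the stages are pairwise distinct.

Take fresh letters $q,r,z,a,b,g$ and fresh labels $d\in D$, $A$ and $B$. In any model, let $X_n$ be the stages of $p:=\psi$ starting from $V(z)$. The sequence of operators
\[
\pi\;=\;p:=z;\ (p:=\psi)^*;\ r:=p;\ p:=z;\ (p:=\psi)^*
\]
gives $(r,p)$ all the values $(X_m,X_n)$. For a label $e$, put
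\[
e\{\theta,\theta'\}:=\Diamond\big(e\land\Box((a\leftrightarrow\theta)\land(b\leftrightarrow\theta'))\big).
\]
Let $e(v)$ be the set of pairs $(m,n)$ such that $e\{r,p\}$ holds at $v$ when $(r,p)$ has the value $(X_m,X_n)$. Write $r^+$ for $\psi[r/p]$. Under that same value, the formulas $e\{r^+,p\}$, $e\{r,\psi\}$, $e\{r,z\}$ and $e\{r^+,z\}$ say that $e(v)$ contains $(m+1,n)$, $(m,n+1)$, $(m,0)$ and $(m+1,0)$, respectively.

Modify $\Phi$ and $\varphi$ from the previous proof as follows. Omit (T3) and the conjunct $P[n]$. In (T1) and (T2), replace $d[n+1]$, $d'[2n+2]$ and $d'[3n+3]$ by $d\{r,p\}$, $d'\{r^+,p\}$ and $d'\{r,\psi\}$. Elsewhere, replace $e[n]$ and $e[n+1]$ by $e\{r,z\}$ and $e\{r^+,z\}$. Consider
\[
\big\langle q:=\sub{\pi}\varphi\big\rangle\big(\neg g\land\neg q\land\Box(g\to q)\big).
\]
If this formula holds at $w$, the sets $d(w)$ form a tiling. As in step (3) above, (T4) and (T5) make it recurring.

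Conversely, given a recurring tiling $\tau$, take a state $w$ with $g$-successors $v_0,v_1,\dots$ Prescribe $d(w)=\tau^{-1}(d)$, $A(v_k)=\{(m,0):m\le k\}$, and $B(v_k)=\{(m,0)\}$ for some $m>k$ with $\tau(m,0)=d_0$. The other sets are empty. For each pair $(m,n)$ prescribed for $e(v)$, give $v$ a new successor with the sole label $e$. Let that successor have edges to all states of a new copy of ${\bm N}$, in which $z$, $a$ and $b$ hold on the stages $0$, $m$ and $n$ of ${\bm N}$, respectively. By (F1), the stages on each copy are those of ${\bm N}$. As these are pairwise distinct, each $e(v)$ is exactly the prescribed set. So the formula holds at $w$.
\end{proof}

\section{On the relation between $\MISL$ and $\IMR$}\label{sec:imr}

The language of $\IMR$ adds to modal logic the operator $\Box^*$, announcements $\sub{\psi}$, and their iterations $\sub{\psi^*}$. The formula $\sub{\psi}\varphi$ says that $\psi$ holds, and that $\varphi$ holds once the model is restricted to the $\psi$-states. After embedding $\IMR$ into $\MISL$, the authors of \cite{TGLL} ask for a translation in the other direction. As they note, a reduction between the satisfiability problems exists in principle. A translation that preserves truth does not.

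\begin{theorem}\label{thm:imr}
Some formula of $\MISL$ is not equivalent to any formula of $\IMR$, even over finite paths.
\end{theorem}

\begin{proof}
View a word of length $\ell$ over $\{a,b\}$ as a model on $0,\dots,\ell-1$, with edges from $i$ to $i+1$. The letter $P$ holds at the positions of $a$, and all other letters are false. Formulas are evaluated at $0$.

For $\lambda=\Box\bot\lor\Diamond p$, we have $Y_n=\{\ell-1-n\}$ for $n<\ell$. By Lemma~\ref{lem:translation}, $\MISL$ can therefore express every first-order property of the reversed word that uses order and addition. In particular, it defines the non-regular language $\{a^mb^m:m\ge1\}$.

By B\"uchi's theorem \cite{Thomas}, languages definable in monadic second-order logic are regular. So it suffices to find, for each formula $\varphi$ of $\IMR$, a monadic second-order formula $F_\varphi(x,y)$ saying that $\varphi$ holds at $x$ in the submodel on the interval $[x,y]$. Letters and Boolean connectives are immediate. For $\Diamond\varphi$, take $x<y\land F_\varphi(x+1,y)$. For $\Box^*\varphi$, take $\forall z\in[x,y]\,F_\varphi(z,y)$.

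Let $S_\psi(x,y,y')$ say that $y'$ is the greatest element of $[x,y]$ such that $F_\psi(z,y)$ holds for all $z\in[x,y']$. This means that $x$ survives the announcement of $\psi$ in $[x,y]$, and afterwards reaches exactly $[x,y']$. For $\sub{\psi}\varphi$, take $\exists y'\,(S_\psi(x,y,y')\land F_\varphi(x,y'))$. For $\sub{\psi^*}\varphi$, replace $S_\psi(x,\cdot,\cdot)$ in this formula by its reflexive transitive closure, which is definable in monadic second-order logic.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\noindent{\bf Summary}\; Over any class of frames, the sizes of orbits determine whether $\MISL$ collapses to modal logic, is $\Sigma^0_1$-hard with a matching relative upper bound, or is $\Sigma^1_1$-hard. Recursively axiomatized elementary classes admit only collapse and $\Sigma^1_1$-completeness. Over all frames, the same two outcomes classify the individual modal substitutions, and the full complexity is reached with one letter and one occurrence of an iterative operator.

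\head{Further directions} A class whose modal logic is locally tabular has bounded type. Corollary~\ref{cor:transitive} and its proof give the converse for transitive frames, but we have neither proved nor refuted it in general. Equivalently, we do not know whether a Kripke complete modal logic with Ruitenburg's periodicity property must be locally tabular. For non-elementary classes of infinite type, such as the frames for $\mathsf{GL}$, we have proved only the lower bound. It also remains to determine for which substitutions a single occurrence suffices in Theorem~\ref{thm:any}.

\end{document}
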